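\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\mm}{\mathfrak m}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{Sharp superdiffusion in fractional Brownian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a particle carried by an incompressible Gaussian velocity field on $\R^d$ which is homogeneous in space and is a fractional noise with Hurst parameter $H\in(\frac12,1)$ in time. There is no molecular diffusion and no small parameter. For every smooth spatial covariance satisfying a weak form of isotropy, we determine the size of the displacement at all times, up to constants that are uniform in the covariance.

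For a spatial spectrum behaving like $|k|^{\alpha-d}$ at the origin, we obtain the scaling limit for every $\alpha>0$. If $\alpha>4H-2$, the motion is diffusive. If $\alpha=4H-2$, it has a Brownian limit with variance of order $t(\log t)^{1/(2H)}$, and we compute the constant. If $\alpha<4H-2$, it converges to a self-similar process of index $2H/(2+\alpha)$ which does not depend on the ultraviolet cutoff.
\end{abstract}

\tableofcontents

\section{Introduction}

A particle driven by a fractional Brownian motion (fBm) $B$ with Hurst parameter $H>\frac12$ travels a distance of order $t^H$ in time $t$. The reason is that the correlations of $\dot B$ decay like $t^{2H-2}$ and are not integrable. This article asks how much of this superdiffusion survives in an inhomogeneous medium.

Hairer and Li \cite{HL} answered this question for a medium that oscillates in time. They considered $dX=\eps^{\frac12-H}F(X,Y_{t/\eps})\,dB$, where $Y$ is a Markov process with generator $-\mathcal L$, invariant measure $\pi$ and a spectral gap. When $F$ is centred, they showed that $X$ converges to a diffusion, with diffusivity
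\begin{equation}\label{e:HL}
b_H\,\scal{F,\mathcal L^{1-2H}F}_\pi\;,\qquad b_H=\tfrac12\Gamma(2H+1)\;.
\end{equation}
Their proof requires $Y$ to be independent of $B$ and unaffected by $X$.

In a medium that varies in \emph{space}, the particle produces the oscillations by its own motion. The fast variable is then the medium seen from the particle. It is driven by $B$ itself, and its relaxation rate at a given wavelength depends on how fast the particle spreads, which is the quantity one is trying to find. We solve this self-consistent problem for homogeneous incompressible media.

\subsection{Description of the model}

Fix $d\ge2$ and $H\in(\frac12,1)$. We consider the equation
\begin{equation}\label{e:main}
dX_t=W(dt,X_t)=\sum_i\sigma_i(X_t)\,dB_i(t)\;,\qquad X_0=0\;,
\end{equation}
where the $B_i$ are independent standard fBms and the $\sigma_i$ are vector fields on $\R^d$ such that
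\[
\sum_i\sigma_i(x)\otimes\sigma_i(y)=\int e^{ik\cdot(x-y)}\,a(k)\,\rho(dk)\;.
\]
The law of $W$ is determined by $H$, the measure $\rho$ and the matrices $a(k)$. The limiting case $H=\frac12$ is Kraichnan's model, in which $X$ is a Brownian motion. The limiting case $H=1$ is a steady random flow.

\begin{assumption}\label{ass}
The measure $\rho$ is even, finite, non-zero, and has moments of all orders. The matrices $a(k)=a(-k)$ are real, symmetric and positive semidefinite, with trace one and $a(k)k=0$. There is $\vartheta>0$ such that
\begin{equation}\label{e:iso}
\int_{|k|\le r}a(k)\,\rho(dk)\ge\vartheta\,\rho(\{|k|\le r\})\,\mathrm{Id}\qquad\text{for all }r\ge0\;.
\end{equation}
\end{assumption}

The identity $a(k)k=0$ is incompressibility. Condition \eqref{e:iso} holds with $\vartheta=1/d$ if the field is isotropic, or if it merely has the symmetries of the cube. Some such condition is needed, since in a shear flow $X$ is an fBm whatever the spectrum. Equation \eqref{e:main} is understood in the sense of Young, see Appendix~\ref{app}.

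Our main example is the isotropic power law
\begin{equation}\label{e:power}
\rho(dk)=g(|k|)\,|k|^{\alpha-d}\,dk\;,\qquad a(k)=\frac1{d-1}\Big(\mathrm{Id}-\frac{k\otimes k}{|k|^2}\Big)\;.
\end{equation}
Here $\alpha>0$, and the cutoff $g\ge0$ is bounded, decays faster than any power at infinity, and tends to $1$ at the origin.

\subsection{Description of the main results}

For $t>0$, let $\ell(t)$ be the unique positive solution to
\begin{equation}\label{e:ell}
\ell^2=t^{2H}\int\big(1\vee\ell|k|\big)^{2-4H}\,\rho(dk)\;.
\end{equation}
Our first result says that this is the distance travelled by the particle.

\begin{theorem}\label{theo:size}
Let Assumption~\ref{ass} hold and let $q\ge1$. There are constants $c,C>0$, depending only on $d$, $H$, $\vartheta$ and $q$, such that
\[
c\,\ell(t)\le\E|e\cdot X_t|\le\Big\|\sup_{s\le t}|X_s|\Big\|_{L^q}\le C\,\ell(t)
\]
for every $t>0$ and every unit vector $e$.
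\end{theorem}

No scaling property of $\rho$ is assumed. In the case \eqref{e:power} one finds, as $t\to\infty$,
\begin{equation}\label{e:regimes}
\E|X_t|^2\asymp
\begin{cases}
t&\text{if }\alpha>4H-2\;,\\
t\,(\log t)^{1/(2H)}&\text{if }\alpha=4H-2\;,\\
t^{4H/(2+\alpha)}&\text{if }\alpha<4H-2\;.
\end{cases}
\end{equation}
Our second result gives the scaling limit in each of these regimes. Convergence is in law in $\mathcal C(\R_+,\R^d)$, as $T\to\infty$.

\begin{theorem}\label{theo:limit}
\begin{enumerate}
\item Under Assumption~\ref{ass}, the process $T^{-1/2}X_{Tt}$ converges if and only if $\int|k|^{2-4H}\rho(dk)<\infty$. The limit is then a non-degenerate Brownian motion.
\item In the case \eqref{e:power} with $\alpha=4H-2$, the process $T^{-1/2}(\log T)^{-1/(4H)}X_{Tt}$ converges to the Brownian motion with generator $D_\star\Delta$, where
\[
D_\star=\Big(\frac{H\,\Gamma(2H+1)\,|S^{d-1}|}{2d}\Big)^{1/(2H)}\;.
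\]
\item In the case \eqref{e:power} with $0<\alpha<4H-2$, set $\nu=2H/(2+\alpha)\in(\frac12,H)$. Then $T^{-\nu}X_{Tt}$ converges to a non-zero $\nu$-self-similar process $Z$ with stationary increments and moments of all orders. The law of $Z$ depends only on $d$, $H$ and $\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
The law of $Z$ is characterised by the linear system \eqref{e:hier} below, with $g\equiv1$. In that case the velocity field is a distribution in both variables and \eqref{e:main} is invariant under scaling, so that the nonlinearity is equally strong at all scales. We do not have a closed formula for the law of $Z$. All our statements are annealed and concern a single particle.
\end{remark}

\begin{remark}
Transport by fractional noise was studied by Flandoli and Russo \cite{FR}, whose quantitative results concern constant vector fields and who leave the non-commuting case open. Cifani and Flandoli \cite{CF} observed numerically that small-scale fields with $H>\frac12$ produce Brownian motion. Theorem~\ref{theo:limit} shows exactly how far this behaviour extends and what replaces it.
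\end{remark}

Tracers in Gaussian flows have a long history, see \cite{KLO}. Diffusive limits are known for fields with a finite correlation time \cite{KP} and for several classes of Markovian fields \cite{FK99,FK02}. Anomalous limits were obtained for shear flows \cite{AM,KNR}, where the equation can be integrated, and in weak coupling regimes \cite{FK00}. For isotropic fields at fixed coupling, Komorowski and Olla \cite{KO} proved superdiffusivity by variational bounds.

The sharpest results so far concern a Brownian particle in a steady flow. There, the exponents obtained by setting $H=1$ in \eqref{e:regimes} were predicted in the physics literature \cite{BG}. The $\sqrt{\log t}$ law at the critical point was established in increasingly precise forms in \cite{CHT,CMOW,ABK1}; see \cite{FW} for a time-dependent variant. The power law was proved by Armstrong, Bou-Rabee and Kuusi \cite{ABK2}, in the quenched sense, for exponents close to the critical one. Theorems~\ref{theo:size} and~\ref{theo:limit} cover the whole superdiffusive range in every dimension and provide a scaling limit. We are not aware of a published result of this kind for an isotropic flow whose nonlinearity remains of order one at large scales. Our constants degenerate as $H\to1$, so we obtain no information on steady flows.

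Our proof uses a representation of fractional noise by Ornstein--Uhlenbeck processes, in the spirit of \cite{CC}, and the Wiener chaos expansion of the resolvent, as in \cite{LQSY,CHT}. The resulting hierarchy of equations is usually studied by truncating it. We estimate the full hierarchy instead, using two facts that are specific to $H<1$.

First, the past and the future of fractional noise are at a positive angle, a property that goes back to \cite{HS}. We deduce that the Dirichlet energy of the resolvent decays exponentially in the order of the chaos, uniformly over all scales. Second, the noise has a continuum of relaxation rates. This yields a hypocoercive estimate (compare \cite{DMS}) in which the unknown norm reappears on the right-hand side only to the power $2H-1<1$. The estimate therefore closes without any smallness assumption.

\subsection{Heuristics for the effective diffusivity}

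Suppose that the field is isotropic, and write $\mathcal D(\kappa)$ for the diffusivity produced by the Fourier modes with $|k|>\kappa$. The phase $e^{ik\cdot X_t}$ should then relax at rate $|k|^2\mathcal D(|k|)$. If one pretends that this phase is independent of the noise multiplying it, then \eqref{e:HL} applies to each mode and gives
\[
\mathcal D(\kappa)=\frac{b_H}d\int_{|k|>\kappa}\big(|k|^2\mathcal D(|k|)\big)^{1-2H}\rho(dk)\;,
\quad\text{so that}\quad
\mathcal D(\kappa)^{2H}=\frac{2Hb_H}{d}\int_{|k|>\kappa}|k|^{2-4H}\rho(dk)\;.
\]
The relation $\ell^2=t\,\mathcal D(1/\ell)$ is essentially \eqref{e:ell}. This argument plays no role in the proofs. Our results show that it gives the right order of magnitude, and the right constant in the critical case.

The article is organised as follows. Section~\ref{sec:precise} constructs the fast variable and states the resolvent estimate behind both theorems. Section~\ref{sec:approx} derives the hierarchy and the exponential decay of the energy. Section~\ref{sec:tight} proves the resolvent estimate and Theorem~\ref{theo:size}, and Section~\ref{sec:limit} proves Theorem~\ref{theo:limit}.

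\section{Precise formulation and results}\label{sec:precise}

\noindent\textbf{Convention.} We set $\beta=2H-1\in(0,1)$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $d$, $H$ and $\vartheta$. Scalar products are antilinear in their first argument.

\subsection{The fast variable}

A \emph{mode} is a triple $p=(k,\lambda,j)\in\R^d\times(0,\infty)\times\{1,\dots,d\}$. We write $dp$ for the product of $\rho(dk)$, $d\lambda$ and counting measure, and set
\[
v(p)=\sqrt{c_H}\,\lambda^{-\beta/2}\,a(k)^{1/2}e_j\in\R^d\;,\qquad c_H=H\beta/\Gamma(1-\beta)\;.
\]
Then $v(p)\cdot k=0$, and
\begin{equation}\label{e:lambda}
\int_0^\infty c_H\lambda^{-\beta}e^{-\lambda t}\,d\lambda=H\beta\,t^{\beta-1}\;,\qquad
\int_0^\infty\frac{c_H\lambda^{-\beta}}{\lambda+s}\,d\lambda=b_H\,s^{-\beta}\;.
\end{equation}
Let $(\omega_t)_{t\in\R}$ be the stationary Ornstein--Uhlenbeck process over $L^2(dp)$ with covariance
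\[
\E\,\overline{\omega_s(h)}\,\omega_t(h')=\scal{h,e^{-\lambda|t-s|}h'}\;,
\]
where $\omega_t(h)$ is linear in $h$ and is real when $h(-k,\lambda,j)=\overline{h(k,\lambda,j)}$. We write $\CF_t$ for its filtration and $\pi$ for the law of $\omega_0$. Translations act by $(\tau_x\omega)(h)=\omega(e^{ik\cdot x}h)$ and preserve the law of the process. They are defined pointwise if one identifies $\omega_t$ with the sequence of smooth fields $x\mapsto\omega_t(e^{ik\cdot x}h_m)$, where $(h_m)$ is a basis of functions of $(\lambda,j)$.

The first expression in \eqref{e:lambda} is the covariance of $\dot B$, so we can realise the field in \eqref{e:main} as
\[
W(t,x)=\lim_{N\to\infty}\int_0^t\omega_s\big(e^{ik\cdot x}v\one_{\lambda\le N}\big)\,ds\;.
\]
Expanding in a real orthonormal basis of functions of $(k,j)$ splits $\omega$ into independent copies of a process over $L^2(d\lambda)$. Each of these copies generates one of the $B_i$.

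Set $\eta_t=\tau_{X_t}\omega_t$, and let $\Theta_t$ map the path $\omega$ to $(\tau_{X_t}\omega_{t+s})_{s\in\R}$. By Lemma~\ref{lem:flow}, $\Theta_t$ preserves the law of $\omega$. Since $X_{t+s}=X_t+X_s\circ\Theta_t$, the process $X$ has stationary increments and $\eta$ is a stationary Markov process. For $\xi\in\R^d$, the operators
\[
P_t^\xi f=\E\big(e^{i\xi\cdot X_t}f(\eta_t)\,|\,\omega_0\big)
\]
form a contraction semigroup on $L^2(\pi)$.

We identify $f\in L^2(\pi)$ with its sequence of symmetric chaos kernels $f_n(p_1,\dots,p_n)$, normalised so that $\|f\|^2=\sum_n\|f_n\|^2$. To a configuration of $n$ modes we associate its total momentum and total rate
\[
K=\xi+k_1+\dots+k_n\;,\qquad\Lambda=\lambda_1+\dots+\lambda_n\;.
\]
The semigroup of $\omega$ is multiplication by $e^{-t\Lambda}$. For a weight $m=m(K,\Lambda)$ we write $\|f\|_m^2=\scal{f,mf}$, and $L^2(m)$ for the corresponding space. For $\psi$ in the $n$th chaos, set
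\begin{equation}\label{e:A}
(A\psi)(p_1,\dots,p_{n+1})=\frac i{\sqrt{n+1}}\sum_{l=1}^{n+1}\big(v(p_l)\cdot K\big)\,\psi(\hat p_l)\;,
\end{equation}
where $\hat p_l$ is the configuration with $p_l$ removed. By incompressibility, it does not matter whether $k_l$ is included in $K$ in the $l$th term. We will see that the generator of $P^\xi$ acts as $-\Lambda+A-A^*$.

\subsection{Formulation of the main technical result}

Motivated by the heuristics, we define for $\kappa>0$
\begin{equation}\label{e:gamma}
D(\kappa)=\Big(\int(\kappa\vee|k|)^{-2\beta}\rho(dk)\Big)^{1/(2H)}\;,\qquad\gamma(\kappa)=\kappa^2D(\kappa)\;.
\end{equation}
We also set $\gamma(0)=0$ and $\gamma(K)=\gamma(|K|)$. Since $D$ is non-increasing and $\kappa^{2\beta}D(\kappa)^{2H}$ is non-decreasing, one has
\begin{equation}\label{e:doubling}
L^{1/H}\gamma(\kappa)\le\gamma(L\kappa)\le L^2\gamma(\kappa)\;,\qquad L\ge1\;.
\end{equation}
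In particular $\gamma$ is an increasing bijection of $\R_+$, and \eqref{e:ell} says that $\gamma(1/\ell(t))=1/t$. Writing $\bar D(y)=D(\gamma^{-1}(y))=y\,\ell(1/y)^2$, we obtain
\begin{equation}\label{e:ellscale}
L^{1/2}\ell(t)\le\ell(Lt)\le L^H\ell(t)\;,\qquad L^{-\beta}\bar D(y)\le\bar D(Ly)\le\bar D(y)\;,\qquad L\ge1\;.
\end{equation}

Call a random variable $F$ \emph{admissible} if $|F|\le1$ and $F$ is measurable with respect to $\{W(t,\cdot):t\ge0\}$. Given such an $F$, together with $\mu>0$ and $\xi\in\R^d$, the variables
\begin{equation}\label{e:Ft}
F_t=e^{i\xi\cdot X_t}\,F\circ\Theta_t\;,\qquad\mathcal R_{\mu,\xi}F=\mu\int_0^\infty e^{-\mu t}F_t\,dt
\end{equation}
are again admissible. We set $f=\E(F\,|\,\omega_0)$ and $u=\E(\mathcal R_{\mu,\xi}F\,|\,\omega_0)$. By the Markov property, $\E(F_t\,|\,\omega_0)=P_t^\xi f$. Finally, let
\[
w=\mu+\Lambda+\gamma(K)\;,\qquad
\CN=\mu\big(1-|\E F|^2\big)+\mu^2\int_0^\infty e^{-\mu t}\big(1-|\E F_t|^2\big)\,dt\le2\mu\;.
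\]

\begin{theorem}\label{theo:res}
Let Assumption~\ref{ass} hold. There is $r\in(0,1)$, depending only on $H$, such that for all $\mu$, $\xi$ and admissible $F$,
\begin{equation}\label{e:res}
\|u_n\|_w\lesssim r^n\sqrt\CN\;,\qquad n\ge1\;.
\end{equation}
Furthermore, with $u_{-1}=0$, the following identities hold in $L^2(1/w)$:
\begin{equation}\label{e:hier}
(\mu+\Lambda)u_n-Au_{n-1}+A^*u_{n+1}=\mu f_n\;,\qquad n\ge0\;.
\end{equation}
\end{theorem}

The main point is the term $\gamma(K)$ in $w$. It does not appear in the symmetric part of the generator, and it expresses the diffusivity created by the flow.

\section{Convergence of discrete approximations}\label{sec:approx}

Since $v\notin L^2(dp)$, the velocity has no value at a fixed time. We therefore set $v^\delta=v\,(1-e^{-\delta\lambda})/(\delta\lambda)$, which satisfies $\int|v^\delta|^2\,d\lambda\lesssim\delta^{2H-2}$. Let $W^\delta$ be the field vanishing at $t=0$ whose time derivative on $[j\delta,(j+1)\delta)$ is $\omega_{j\delta}(e^{ik\cdot x}v^\delta)$.

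The increment of $W^\delta$ over this interval is the conditional expectation of that of $W$ given $\CF_{j\delta}$. Hence $W-W^\delta$ is a martingale along $\delta\mathbf N$, and its increment over any interval $[s,t]$ has variance $O\big(|t-s|\,(|t-s|\wedge\delta)^\beta\big)$. The same holds for all its spatial derivatives. It follows that $W^\delta\to W$ in the sense required by Lemma~\ref{lem:flow}.

\subsection{The energy inequality and the hierarchy}

Let $\CT$ be the space of finite sequences of bounded symmetric kernels with bounded support. For $\psi\in\CT$, one has $A^*\psi\in L^2$ and $A\psi\in L^2(1/(1+\Lambda))$.

\begin{proposition}\label{prop:weak}
Let $f\in L^2(\pi)$, $\phi_t=P_t^\xi f$ and $\psi\in\CT$. Then
\begin{gather}
\|\phi_t\|^2+2\int_0^t\|\phi_s\|_\Lambda^2\,ds\le\|f\|^2\;,\label{e:energy}\\
\scal{\psi,\phi_t-f}=-\int_0^t\scal{(\Lambda+A-A^*)\psi,\phi_s}\,ds\;.\label{e:weak}
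\end{gather}
\end{proposition}

\begin{proof}
Let $Y$ be the trajectory from the origin of the frozen field $V^\delta(x)=\omega(e^{ik\cdot x}v^\delta)$. By Lemma~\ref{lem:flow}, $\CU_s\psi(\omega)=e^{i\xi\cdot Y_s}\psi(\tau_{Y_s}\omega)$ defines a unitary group on $L^2(\pi)$.

For $\psi\in\CT$, the field $x\mapsto\psi(\tau_x\omega)$ is smooth, with derivatives in every $L^q$, so $\CU_s\psi$ can be differentiated twice in $s$. The first derivative at $0$ is $iV^\delta(0)\cdot K\psi$. By the product formula for Wiener chaos this equals $(A_\delta-A_\delta^*)\psi$, where $A_\delta$ is given by \eqref{e:A} with $v^\delta$ in place of $v$. The second derivative has norm $O(\delta^{2H-2})$. Therefore
\begin{equation}\label{e:taylor}
\CU_\delta^*\psi=\psi-\delta(A_\delta-A_\delta^*)\psi+O(\delta^{2H})\;.
\end{equation}

Take $\delta$ with $t/\delta\in\mathbf N$. Define $\phi_s^\delta$ like $\phi_s$, but with $W$ replaced by $W^\delta$ and $s$ rounded down to $\delta\mathbf N$. By Lemma~\ref{lem:flow}, $\phi^\delta_s\to\phi_s$ in $L^2$ for every $s$. The first step of the approximate trajectory is determined by $\omega_0$, so the Markov property gives
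\begin{equation}\label{e:split}
\phi^\delta_{s+\delta}=\CU_\delta\,e^{-\delta\Lambda}\phi_s^\delta\;.
\end{equation}
Since $\CU_\delta$ is unitary, $\phi^\delta$ satisfies \eqref{e:energy} with equality if $\Lambda$ is replaced by $\Lambda^\delta=(1-e^{-2\delta\Lambda})/(2\delta)\asymp\Lambda\wedge\delta^{-1}$. Fatou's lemma then yields \eqref{e:energy}.

Next, pair \eqref{e:split} with $\psi$, use \eqref{e:taylor}, and sum over the time steps:
\[
\scal{\psi,\phi_t^\delta-f}=-\int_0^t\big\langle\delta^{-1}(1-e^{-\delta\Lambda})\psi+e^{-\delta\Lambda}(A_\delta-A_\delta^*)\psi,\phi_s^\delta\big\rangle\,ds+O(\delta^\beta)\;.
\]
On $\{\Lambda\le L\}$, the first argument of the scalar product converges in $L^2$ to $(\Lambda+A-A^*)\psi$. For large $L$, only $A_\delta\psi$ contributes on $\{\Lambda>L\}$. Since $|v^\delta|^2/(\lambda\wedge\delta^{-1})\le|v|^2/\lambda$, its squared norm in $L^2(1/\Lambda^\delta)$ on that set is $O(L^{-\beta})$, uniformly in $\delta$. The discrete energy identity thus allows us to let $\delta\to0$ and then $L\to\infty$.
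\end{proof}

\subsection{Decay in the order of the chaos}

The following lemma says that the present state $\omega_0$ predicts at most a fixed fraction of any linear functional of the future noise.

\begin{lemma}\label{lem:angle}
Let $\varsigma=\sqrt{\sin(\pi\beta/2)}<1$. Let $G$ be measurable with respect to $\{W(t,\cdot):t\ge0\}$ and let $h=\E(G\,|\,\omega_0)$. Then
\[
\sum_{n\ge1}\varsigma^{-2n}\|h_n\|^2\le\E|G|^2-|\E G|^2\;,\qquad\|h\|_{L^q}\le\|G\|_{L^{q_0}}\;,
\]
whenever $q_0-1=\varsigma^2(q-1)>0$.
\end{lemma}

\begin{proof}
The map $G\mapsto h$ is the second quantisation of the orthogonal projection between the two Gaussian Hilbert spaces involved \cite[Ch.~4]{Jan}. If this projection has norm at most $\varsigma$, then the first bound is immediate and the second is Nelson's hypercontractivity theorem \cite[Thm~5.1]{Jan}.

By independence, it suffices to bound the projection for one of the $B_i$. For $\varphi\in\mathcal C_c^\infty(0,\infty)$, \eqref{e:lambda} shows that $\int\varphi\,dB_i$ and its conditional expectation have variances $H\beta\,Q_-$ and $H\beta\,Q_+$ respectively, where
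\[
Q_\pm=\iint\varphi(s)\varphi(t)\,|s\pm t|^{\beta-1}\,ds\,dt\;.
\]
Both forms are convolutions in terms of the function $x\mapsto e^{Hx}\varphi(e^x)$. Setting $z=\frac{1-\beta}2+iy$, their symbols are $\hat Q_\pm(y)=\int_0^\infty s^{z-1}|1\pm s|^{\beta-1}\,ds$. Euler's beta integrals and the reflection formula give
\[
\hat Q_+(y)=\frac{|\Gamma(z)|^2}{\Gamma(1-\beta)}\;,\qquad
\hat Q_-(y)=2\,\mathrm{Re}\,\frac{\Gamma(z)\Gamma(\beta)}{\Gamma(1-\bar z)}=\frac2\pi\,\Gamma(\beta)\,|\Gamma(z)|^2\cos\frac{\pi\beta}2\,\cosh\pi y\;.
\]
Their ratio is $\sin(\pi\beta/2)/\cosh\pi y\le\varsigma^2$.
\end{proof}

We need a similar decay for the energy. To obtain it, we use one half of the noise to dissipate and apply Lemma~\ref{lem:angle} to the other half.

\begin{proposition}\label{prop:decay}
Let $R=(1+\varsigma^{-2})/2>1$. In the setting of Theorem~\ref{theo:res},
\[
\|u_n\|_{\mu+\Lambda}+\sqrt\mu\,\|f_n\|\lesssim R^{-n/2}\sqrt\CN\;,\qquad n\ge1\;.
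\]
\end{proposition}

\begin{proof}
Write $\omega=(\omega'+\omega'')/\sqrt2$ for two independent copies of the process, so that $W=(W'+W'')/\sqrt2$. Let $\tilde\phi_t$ be the conditional expectation of $F_t$ given $\omega_0'$ and the whole path $\omega''$. Let $\Lambda'$ be the operator $\Lambda$ acting on the variable $\omega_0'$. We claim that
\begin{equation}\label{e:half}
2\int_0^t\|\tilde\phi_s\|_{\Lambda'}^2\,ds\le\|\tilde\phi_0\|^2-\|\tilde\phi_t\|^2\le1-|\E F_t|^2\;.
\end{equation}
Indeed, drive the particle by $(W'^{\delta}+W'')/\sqrt2$ and leave $F$ unchanged. The position $Y$ at time $\delta$ is then a function of $(\omega_0',\omega'')$. The Markov property of $\omega'$ gives $\tilde\phi^\delta_{s+\delta}=\tilde\CU e^{-\delta\Lambda'}\tilde\phi_s^\delta$, where
\[
(\tilde\CU h)(\omega_0',\omega'')=e^{i\xi\cdot Y}h\big(\tau_Y\omega'_0,\tau_Y\omega''_{\delta+\cdot}\big)\;.
\]
This operator is an isometry by Lemma~\ref{lem:flow}, so \eqref{e:half} follows in the same way as \eqref{e:energy}.

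Since $F_s$ is admissible, $\tilde\phi_s$ depends on $\omega''$ only through $\{W''(t,\cdot):t\ge0\}$. Let $N''$ be the order of the chaos in $\omega_0''$. By Lemma~\ref{lem:angle}, the operator $\varsigma^{-N''}\E(\,\cdot\,|\,\omega_0',\omega_0'')$ is a contraction on such variables, and it commutes with $\Lambda'$. Moreover, since $\omega'-\omega''$ is independent of $\omega$,
\[
\E(\tilde\phi_s\,|\,\omega_0',\omega_0'')=\phi_s\big((\omega_0'+\omega_0'')/\sqrt2\big)\;,\qquad\phi_s=P_s^\xi f\;.
\]
When we compute the squared norm of the right-hand side, each argument of the kernel $\phi_{s,n}$ is assigned to $\omega_0'$ or to $\omega_0''$ with weight $\frac12$. Summing over the assignments gives
\[
\|\tilde\phi_s\|_{\Lambda'}^2\ge\sum_{n\ge1}\int|\phi_{s,n}|^2\sum_{l=1}^n\frac{\lambda_l}2\Big(\frac{1+\varsigma^{-2}}2\Big)^{n-1}=\frac12\sum_{n\ge1}R^{n-1}\|\phi_{s,n}\|_\Lambda^2\;.
\]
By Jensen's inequality and \eqref{e:half},
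\[
\|u_n\|^2_\Lambda\le\mu^2\int_0^\infty e^{-\mu t}\int_0^t\|\phi_{s,n}\|_\Lambda^2\,ds\,dt\le R^{1-n}\CN\;.
\]
Finally, Lemma~\ref{lem:angle} applied to $F_t$ and $F$ bounds both $\mu\|u_n\|^2$ and $\mu\|f_n\|^2$ by $\varsigma^{2n}\CN\le R^{-n}\CN$.
\end{proof}

\section{Tightness}\label{sec:tight}

This section contains the proofs of Theorems~\ref{theo:res} and~\ref{theo:size}. We first bound the operator $A$ from above and from below.

\subsection{Preliminary results}

The first bound below is the self-consistency relation for $D$. We use the convention $0/0=0$.

\begin{lemma}\label{lem:gamma}
For $\kappa>0$, $s\ge0$, $\theta\in(0,1]$ and $K,k\in\R^d$, one has
\begin{gather}
D(\kappa)\le\int\gamma(\kappa\vee|k|)^{-\beta}\rho(dk)\le2D(\kappa)\;,\label{e:self}\\
\frac{K\cdot a(k)K}{(s+\gamma(K+k))^\theta}\le\frac{4|K|^2}{(s+\gamma(|K|\vee|k|))^\theta}\;.\label{e:geom}
\end{gather}
\end{lemma}

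\begin{proof}
The measure $\bar\rho(dk)=(\kappa\vee|k|)^{-2\beta}\rho(dk)$ has mass $D(\kappa)^{2H}$, and the integral in \eqref{e:self} equals $\int D(\kappa\vee|k|)^{-\beta}\bar\rho(dk)$. The lower bound follows since $D$ is non-increasing. For the upper bound, note that $D(\kappa\vee|k|)^{2H}\ge\bar\rho(\{k':|k'|\ge|k|\})$. The integral is therefore at most $\int_0^{D(\kappa)^{2H}}y^{-\beta/(2H)}\,dy=2HD(\kappa)$.

Set $J=K+k$. Since $a(k)k=0$, we have $K\cdot a(k)K\le|K|^2\wedge|J|^2$. The function $y\mapsto y^2/(s+\gamma(y))^\theta$ is non-decreasing, so the left-hand side of \eqref{e:geom} is at most $|K|^2/(s+\gamma(|K|\vee|J|))^\theta$. It remains to use $|K|\vee|k|\le2(|K|\vee|J|)$ and \eqref{e:doubling}.
\end{proof}

Since $\gamma(\kappa\vee|k|)^{-\beta}$ is non-increasing in $|k|$, \eqref{e:iso} and \eqref{e:self} also give
\begin{equation}\label{e:selfK}
\int\gamma(\kappa\vee|k|)^{-\beta}\,K\cdot a(k)K\,\rho(dk)\asymp|K|^2D(\kappa)\;.
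\end{equation}
For $\psi$ in the $n$th chaos and any weight $m$, the triangle inequality applied to \eqref{e:A} yields
\begin{equation}\label{e:Abasic}
\|A\psi\|_{1/m}^2\le(n+1)\|\psi\|_{I_m}^2\;,\qquad I_m(K,\Lambda)=\int\frac{|v(p)\cdot K|^2}{m(K+k,\Lambda+\lambda)}\,dp\;.
\end{equation}
This remains true if the same restriction on $(p,K,\Lambda)$ is imposed in each term of \eqref{e:A} and in $I_m$.

\begin{lemma}\label{lem:upper}
One has $I_w\asymp|K|^2\bar D(w)\le\gamma(K)$. For $\psi$ and $\phi$ in the chaoses of order $n$ and $n+1$,
\begin{equation}\label{e:interp}
|\scal{\phi,A\psi}|\lesssim\sqrt{n+1}\,\|\phi\|_\Lambda^{1-\beta}\,\|\phi\|_\gamma^\beta\,\|\psi\|_\gamma\;.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:lambda},
\[
I_w=b_H\int\big(\mu+\Lambda+\gamma(K+k)\big)^{-\beta}\,K\cdot a(k)K\,\rho(dk)\;.
\]
Define $\kappa\ge|K|$ by $\gamma(\kappa)=w$. The upper bound on $I_w$ follows from \eqref{e:geom} and \eqref{e:self}, because $\mu+\Lambda+\gamma(|K|\vee|k|)\ge\gamma(\kappa\vee|k|)$. The lower bound follows from \eqref{e:selfK}, because $\mu+\Lambda+\gamma(K+k)\le5\gamma(\kappa\vee|k|)$.

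The same computation shows that $I_{\Lambda+\delta\gamma}\lesssim\delta^{-\beta}\gamma(K)$ for every $\delta>0$. By \eqref{e:Abasic},
\[
|\scal{\phi,A\psi}|^2\lesssim(n+1)\,\delta^{-\beta}\big(\|\phi\|^2_\Lambda+\delta\|\phi\|_\gamma^2\big)\|\psi\|_\gamma^2\;,
\]
and \eqref{e:interp} follows by optimising over $\delta$.
\end{proof}

\subsection{A hypocoercive estimate}

\begin{proposition}\label{prop:coercive}
Let $n\ge1$ and let $h$ belong to the $n$th chaos, with $\|h\|_w<\infty$. Then
\[
\|h\|_w\lesssim\|Ah\|_{1/w}+n^{1/(1-\beta)}\|h\|_{\mu+\Lambda}\;.
\]
\end{proposition}

\begin{proof}
We test $Ah$ against a kernel in which the new mode relaxes faster than all the others together. For a configuration $\mathbf q$ of $n$ modes with totals $(K,\Lambda)$ and a further mode $p$, set
\[
m(p,\mathbf q)=\lambda^{-1}\,\one\{\mu+\Lambda<\gamma(K)\}\,\one\{\gamma(|K|\vee|k|)<\lambda\}\;.
\]
Define $\psi$ by the formula \eqref{e:A} for $Ah$, with the $l$th term multiplied by $m(p_l,\hat p_l)$, and set
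\[
Q=\iint m(p,\mathbf q)\,|v(p)\cdot K|^2\,|h(\mathbf q)|^2\,dp\,d\mathbf q\;.
\]
Integrating over $\lambda$ and using \eqref{e:selfK}, we find that $\int m|v\cdot K|^2dp\asymp\gamma(K)$ on the set $\{\mu+\Lambda<\gamma(K)\}$. Hence $Q$ is finite and
\begin{equation}\label{e:Q}
\|h\|_w^2\lesssim Q+\|h\|_{\mu+\Lambda}^2\;.
\end{equation}

On the support of the $l$th term of $\psi$, the rate $\lambda_l$ exceeds the sum of all other rates, so these supports are disjoint. On the same set, the total momentum $J$ of all $n+1$ modes satisfies $\gamma(J)\le4\lambda_l$, so that $w\le6\lambda_l$. It follows that $\|\psi\|_w^2\le6Q$.

Now expand $\scal{\psi,Ah}$. The diagonal terms add up to $Q$. By symmetry, the others add up to
\[
Q'=n\int m(p_1,\hat p_1)\,\big(v(p_1)\cdot J\big)\,\overline{h(\hat p_1)}\;\big(v(p_2)\cdot J\big)\,h(\hat p_2)\;.
\]
Let $(K',\Lambda')$ be the totals of $\hat p_2$, so that $J=K'+k_2$ and $\Lambda'\ge\lambda_1$. On the support of the integrand, $\Lambda'+\lambda_2\le2\lambda_1$ and $\gamma(J)\le4\Lambda'$. The Cauchy--Schwarz inequality with weight $\Lambda'+\lambda_2$ therefore gives $|Q'|^2\le2n^2Q\,\|h\|_I^2$, where
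\[
I(K',\Lambda')=\int\one\{\gamma(K'+k)\le4\Lambda'\}\,\frac{|v(p)\cdot K'|^2}{\Lambda'+\lambda}\,dp\;.
\]
Bound the indicator by $4\Lambda'/\gamma(K'+k)$. Then \eqref{e:lambda}, \eqref{e:geom} with $\theta=1$, and \eqref{e:self} yield
\[
I\lesssim(\Lambda')^{1-\beta}|K'|^2\int\frac{\rho(dk)}{\gamma(|K'|\vee|k|)}
\lesssim(\Lambda')^{1-\beta}|K'|^2\gamma(K')^{\beta-1}D(|K'|)=(\Lambda')^{1-\beta}\gamma(K')^\beta\;.
\]
By H\"older's inequality, $\|h\|_I\lesssim\|h\|_\Lambda^{1-\beta}\|h\|_w^\beta$. Since $Q\le\|\psi\|_w\|Ah\|_{1/w}+|Q'|$, we deduce from \eqref{e:Q} that
\[
\|h\|_w\lesssim\|Ah\|_{1/w}+\|h\|_{\mu+\Lambda}+n\,\|h\|_\Lambda^{1-\beta}\|h\|_w^\beta\;.
\]
The claim follows from Young's inequality, because $\beta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:res}]
The Laplace transform of \eqref{e:weak} is \eqref{e:hier} tested against $\CT$. By \eqref{e:interp} and density, \eqref{e:hier} holds in $L^2(1/w)$ as soon as all the norms $\|u_n\|_w$ are finite. It thus suffices to prove \eqref{e:res}, and by Proposition~\ref{prop:decay} we can assume that $\CN>0$.

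Suppose first that $\rho$ is supported in a ball of radius $N$. On the $n$th chaos one then has $\gamma(K)\le\gamma(|\xi|+nN)$, which grows at most quadratically in $n$. By Proposition~\ref{prop:decay}, the sequence $x_n=\|u_n\|_w/\sqrt\CN$ is bounded, with a bound that may depend on all parameters. Equation \eqref{e:hier} at level $n+1$ and \eqref{e:interp} give
\[
\|Au_n\|_{1/w}\lesssim\|u_{n+1}\|_{\mu+\Lambda}+\sqrt\mu\,\|f_{n+1}\|+\sqrt{n+2}\,\|u_{n+2}\|_\Lambda^{1-\beta}\|u_{n+2}\|_w^\beta\;.
\]
Fix $r\in(R^{-(1-\beta)/2},1)$. Propositions~\ref{prop:decay} and~\ref{prop:coercive} now yield
\[
x_n\le Cr^n\big(1+x_{n+2}^\beta\big)\;,\qquad n\ge1\;,
\]
where $C$ depends only on $d$, $H$ and $\vartheta$. The finite number $x_\star=\sup_{n\ge1}x_n$ satisfies $x_\star\le C(1+x_\star^\beta)$. Hence $x_\star\lesssim1$, and then $x_n\lesssim r^n$.

In the general case, let $W^N$ be the field obtained by keeping only the modes with $|k|\le N$. For large $N$ it satisfies Assumption~\ref{ass} with the same $\vartheta$. The conditional expectation $F^N$ of $F$ given these modes is admissible for $W^N$ and converges to $F$ in $L^2$. By Lemma~\ref{lem:flow}, the corresponding objects satisfy $u^N\to u$ in $L^2$ and $\CN^N\to\CN$. Since $\gamma^N\uparrow\gamma$, the bound \eqref{e:res} passes to the limit by Fatou's lemma.
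\end{proof}

\subsection{Bounds on the displacement}

\begin{proof}[Proof of Theorem~\ref{theo:size}]
Take $F=1$ and write $\chi_t=\E e^{i\xi\cdot X_t}$. Then $u_0=\mu\int_0^\infty e^{-\mu t}\chi_t\,dt$ and $\CN\le2\mu|1-u_0|$. By Lemma~\ref{lem:upper},
\[
S:=\|A1\|^2_{1/w}=I_w(\xi,0)\asymp|\xi|^2\bar D(\mu+\gamma(\xi))\;.
\]
The first two equations in \eqref{e:hier} read
\[
\mu(1-u_0)=\scal{A1,u_1}\;,\qquad u_0\,A1=(\mu+\Lambda)u_1+A^*u_2\;.
\]
By \eqref{e:res}, they imply $\mu|1-u_0|\lesssim\sqrt{S\CN}$ and $|u_0|\sqrt S\lesssim\sqrt\CN$. Altogether,
\begin{equation}\label{e:twosided}
|u_0|^2S\lesssim\CN\le2\mu|1-u_0|\lesssim S\;.
\end{equation}

\emph{Upper bound in $L^2$.} Divide the last inequality by $|\xi|^2$ and let $\xi\to0$ along each axis. Fatou's lemma gives $\mu\int_0^\infty e^{-\mu s}\E|X_s|^2\,ds\lesssim\ell(1/\mu)^2$. Since the increments of $X$ are stationary, $\E|X_t|^2\le\frac4t\int_0^t\E|X_s|^2\,ds$. The choice $\mu=1/t$ yields $\|X_t\|_{L^2}\lesssim\ell(t)$.

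\emph{Lower bound in $L^2$.} Take $\xi=\eps e/\ell(1/\mu)$ with $\eps\le1$, so that $S\asymp\eps^2\mu$. By \eqref{e:twosided}, we can fix $\eps\asymp1$ such that $|u_0|\ge\frac12$, and then $\CN\gtrsim\mu$. On the other hand, Lemma~\ref{lem:angle} and the contractivity of $P^\xi$ show that, for $s\le t$,
\[
(1-\varsigma^2)(1-|\chi_s|^2)\le1-\|P_s^\xi1\|^2\le1-\|P_t^\xi1\|^2\le1-|\chi_t|^2\le\E(\xi\cdot X_t)^2\;.
\]
Therefore $\CN/\mu\le(1-\varsigma^2)^{-1}\E(\xi\cdot X_t)^2+e^{-\mu t}$. Taking $\mu=M/t$ for a large constant $M$ and using \eqref{e:ellscale}, we obtain $\|e\cdot X_t\|_{L^2}\gtrsim\ell(t)$.

\emph{Higher moments.} Let $q>2$ and $Y=\E(|X_t|^2\,|\,\omega_0)^{1/2}$. By Lemma~\ref{lem:angle} applied to $|X_t|^2$, one has $\|Y\|_{L^q}\le\|X_t\|_{L^{q_1}}$ for some $q_1\in(2,q)$. By interpolation, for every $\eps>0$,
\[
\|Y\|_{L^q}\le\eps\|X_t\|_{L^q}+C_\eps\ell(t)\;.
\]
In the sum $X_{nt}=\sum_{j<n}X_t\circ\Theta_{jt}$, the conditional mean and standard deviation of the $j$th term given $\CF_{jt}$ are at most $Y(\eta_{jt})$. Rosenthal's inequality for martingales \cite[Thm~2.12]{HH} therefore gives
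\[
\|X_{nt}\|_{L^q}\le C_q\,n^{1/q}\|X_t\|_{L^q}+C_q\,n\|Y\|_{L^q}\;.
\]
Set $y(t)=\|X_t\|_{L^q}/\ell(t)$ and recall that $\ell(nt)\ge\sqrt n\,\ell(t)$. Choosing $n$ large and then $\eps$ small, we get $y(nt)\le\frac12y(t)+C$ for all $t$. Hence $y(t)\le2C+2^{-j}y(n^{-j}t)$ for every $j$. By Lemma~\ref{lem:flow} and \eqref{e:ellscale}, $y(s)=O(s^{-\delta})$ as $s\to0$ for every $\delta>0$. The last term thus vanishes as $j\to\infty$, and $y\le2C$.

It follows that, with a constant also depending on $q$,
\begin{equation}\label{e:kolm}
\|X_{Tt}-X_{Ts}\|_{L^q}\lesssim\ell(T)\,|t-s|^{1/2}\;,\qquad|t-s|\le1\;.
\end{equation}
Kolmogorov's criterion gives the bound on the supremum. The lower bound in $L^1$ follows from the bounds in $L^2$ and $L^4$ by H\"older's inequality.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

We now prove Theorem~\ref{theo:limit}. Constants may depend on $\rho$ from now on. By \eqref{e:kolm}, the processes $X_{T\cdot}/\ell(T)$ are tight, so only their finite-dimensional distributions have to be identified. We will use two observations.

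First, the number
\begin{equation}\label{e:fdd}
\E\,\mathcal R_{\mu_1,\xi_1}\cdots\mathcal R_{\mu_m,\xi_m}1
\end{equation}
is $\mu_1\cdots\mu_m$ times the Laplace transform in $(t_1,\dots,t_m)$ of the joint characteristic function of the increments of $X$ over consecutive intervals of lengths $t_1,\dots,t_m$. These transforms determine the law of a continuous process started at $0$, and they are continuous under weak convergence.

Second, if $\|h_n\|_{\Lambda+\gamma}$ decays exponentially, then
\begin{equation}\label{e:skew}
\mathrm{Re}\sum_n\scal{h_n,Ah_{n-1}-A^*h_{n+1}}=0\;.
\end{equation}
Indeed, the sum converges absolutely by \eqref{e:interp}, and its real part telescopes.

\subsection{The diffusive case}

If $\int|k|^{-2\beta}\rho(dk)=\infty$, then $\ell(t)^2/t\to\infty$. By Theorem~\ref{theo:size} and the Paley--Zygmund inequality, $X_t/\sqrt t$ is then not tight. Assume from now on that the integral is finite, so that $D$ is bounded. Theorem~\ref{theo:res} allows us to run the martingale approximation of Kipnis and Varadhan \cite{KV}, in the form given in \cite[Ch.~2]{KLO}.

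Fix a unit vector $e$ and set $h^\mu=\mu\int_0^\infty e^{-\mu t}\E(e\cdot X_t\,|\,\omega_0)\,dt$. For $F=1$ and $\xi=se$, one has $(u-1)/(is)\to h^\mu$ in $L^2$ as $s\to0$. By \eqref{e:twosided}, both $\CN$ and $\mu|1-u_0|$ are $O(s^2)$, uniformly in $\mu$. We can thus pass to the limit in \eqref{e:res}, and in \eqref{e:hier} tested against $\CT$. Taking $\xi=0$ in all operators, we obtain $h^\mu_0=0$ and
\begin{equation}\label{e:corrector}
\|h^\mu_n\|_w\lesssim r^n\;,\qquad(\mu+\Lambda)h_n^\mu-Ah_{n-1}^\mu+A^*h_{n+1}^\mu=(e\cdot v)\one_{n=1}\;,\qquad n\ge1\;.
\end{equation}
Note that $e\cdot v\in L^2(1/(\Lambda+\gamma))$, by \eqref{e:lambda} and \eqref{e:self}.

As $\mu\to0$, any componentwise weak limit point $h$ of $h^\mu$ in $L^2(\Lambda+\gamma)$ satisfies \eqref{e:corrector} with $\mu=0$. By \eqref{e:skew}, there is only one such $h$. Using \eqref{e:skew} again,
\[
\|h^\mu\|_{\mu+\Lambda}^2=\mathrm{Re}\scal{e\cdot v,h_1^\mu}\longrightarrow\mathrm{Re}\scal{e\cdot v,h_1}=\|h\|_\Lambda^2\;.
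\]
Together with weak convergence, this shows that $\mu\|h^\mu\|^2\to0$ and $\|h^\mu-h\|_\Lambda\to0$.

By the Markov property,
\[
M_t^\mu=e\cdot X_t+h^\mu(\eta_t)-h^\mu(\eta_0)-\mu\int_0^th^\mu(\eta_s)\,ds
\]
is a martingale. The difference $M^\mu-M^{\mu'}$ is the Dynkin martingale of $h^\mu-h^{\mu'}$, which the generator of $\eta$ maps to $\mu h^\mu-\mu'h^{\mu'}$. By stationarity, \eqref{e:corrector} and \eqref{e:skew},
\[
\E|M_t^\mu-M_t^{\mu'}|^2=-2t\scal{h^\mu-h^{\mu'},\mu h^\mu-\mu'h^{\mu'}}=2t\|h^\mu-h^{\mu'}\|_\Lambda^2\;.
\]
Hence $M^\mu$ converges to a square integrable martingale $M$ with $M_{t+s}=M_t+M_s\circ\Theta_t$. Choosing $\mu=1/t$, we find
\[
\|e\cdot X_t-M_t\|_{L^2}\le\sqrt{2t}\,\|h^\mu-h\|_\Lambda+3\|h^\mu\|=o(\sqrt t)\;.
\]

The chain $(\eta_j)_{j\in\mathbf N}$ is ergodic. Indeed, if $P_1^0f=f$, then \eqref{e:energy} shows that $P_s^0f$ is constant for almost every $s<1$, so $f$ is constant. The conditional variance of $M_{j+1}-M_j$ is a function of $\eta_j$. The ergodic theorem and the martingale invariance principle \cite[Ch.~4]{HH} therefore give convergence to a Brownian motion, jointly for all components since $M$ is linear in $e$. The limit is non-degenerate by Theorem~\ref{theo:size}.

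\subsection{The critical case}

Consider \eqref{e:power} with $\alpha=2\beta$. Then $D(\kappa)^{2H}\sim|S^{d-1}|\log(1/\kappa)$ as $\kappa\to0$. Thus $\bar D$ is unbounded and slowly varying at $0$, and
\[
\ell(T)^2\sim T\big(\tfrac12|S^{d-1}|\log T\big)^{1/(2H)}\;.
\]
Set $c_\star=(2Hb_H/d)^{1/(2H)}$. Fix $s>0$ and $\zeta\in\R^d$, and let $\mu=s/T$ and $\xi=\zeta/\ell(T)$. We will show that, as $T\to\infty$,
\begin{equation}\label{e:goal}
\E\,\mathcal R_{\mu,\xi}F=\frac s{s+c_\star|\zeta|^2}\,\E F+o(1)\;,\qquad\text{uniformly over admissible }F\;.
\end{equation}
Applied repeatedly to \eqref{e:fdd}, this shows that $X_{T\cdot}/\ell(T)$ converges to the Brownian motion with generator $c_\star\Delta$, which is the second claim of Theorem~\ref{theo:limit}.

We test \eqref{e:hier} against an approximate solution of the adjoint system. Its form is modelled on the ansatz used in \cite{CGT,CMT} for the stochastic Burgers equation. Set
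\[
\Sigma=c_\star|K|^2\bar D(w)\;,\qquad\tilde w=\mu+\Lambda+\Sigma\;.
\]
By \eqref{e:ellscale}, $\tilde w\asymp w$. We write $w'$ and $\tilde w'$ for the values of these weights at $(K+k,\Lambda+\lambda)$. For $K\ne0$, consider the measure
\[
\mm(dp)=\frac{|v(p)\cdot K|^2}{\Sigma\,\tilde w'}\,dp\;,
\]
whose mass is uniformly bounded by Lemma~\ref{lem:upper}.

\begin{lemma}\label{lem:replace}
As $w\to0$, uniformly in $(\mu,K,\Lambda)$, the total mass of $\mm$ tends to $1$. Moreover, for every $M\ge1$, the masses of $\{\lambda\le Mw\}$ and $\{w'\ge1/M\}$ tend to $0$.
\end{lemma}

\begin{proof}
Define $\kappa\ge|K|$ by $\gamma(\kappa)=w$, so that $\Sigma=c_\star|K|^2D(\kappa)$ and $D(\kappa)\to\infty$. On $\{w'\ge1/M\}$ one has $\tilde w'\gtrsim\lambda+1/M$, so this set has mass $O(M^\beta/D(\kappa))$.

Fix a large $L$. By \eqref{e:lambda} and \eqref{e:geom},
\[
\mm(|k|\le L\kappa)\lesssim\frac{(L\kappa)^{2\beta}}{w^\beta D(\kappa)}=\frac{L^{2\beta}}{D(\kappa)^{2H}}\;,\qquad
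\mm(|k|\ge1/L)\lesssim\frac{\gamma(1/L)^{-\beta}}{D(\kappa)}\;,
\]
and both tend to $0$.

In the remaining region $L\kappa<|k|<1/L$, one has $|K|\le|k|/L$ and $\mu+\Lambda\le w\le\gamma(k)/L$. Substitute $\lambda=y\gamma(k)$. Then $\tilde w'/\gamma(k)\gtrsim1+y$. Since $\bar D$ is slowly varying, this ratio tends to $y+c_\star$ as $L\to\infty$, locally uniformly in $y$ and uniformly in the other variables. Hence
\[
\int_0^\infty\frac{c_H\lambda^{-\beta}}{\tilde w'}\,d\lambda=(1+o_L(1))\,b_H\big(c_\star\gamma(k)\big)^{-\beta}\;.
\]
The values $\lambda\le Mw$ have $y\le M/L$ and contribute a fraction $o_L(1)$ of this integral.

The angular average of $K\cdot a(k)K$ is $|K|^2/d$. For fixed $L$ and $\kappa\to0$,
\[
\int_{L\kappa<|k|<1/L}\gamma(k)^{-\beta}\rho(dk)=|S^{d-1}|\int_{L\kappa}^{1/L}g(x)D(x)^{-\beta}\,\frac{dx}x\sim2HD(\kappa)\;.
\]
The mass of this region is therefore asymptotically $(1+o_L(1))\,2Hb_Hc_\star^{-2H}/d=1+o_L(1)$. It remains to let $L\to\infty$.
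\end{proof}

Split $A=A^\sharp+A^\flat$, where $A^\sharp$ keeps the $l$th term of \eqref{e:A} only when $\lambda_l$ exceeds the sum of the other rates. Set $\Sigma^\sharp=\Sigma\,\mm(\lambda>\Lambda)$ and $\Sigma^\flat=\Sigma\,\mm(\lambda\le\Lambda)$. By Lemma~\ref{lem:replace}, $|\Sigma^\sharp-\Sigma|+\Sigma^\flat$ is $O(w)$ everywhere and $o(w)$ as $w\to0$.

Define $\psi_0=1$ and $\psi_{n+1}=-\tilde w^{-1}A^\sharp\psi_n$. The terms of $A^\sharp$ have disjoint supports, so $(A^\sharp)^*\tilde w^{-1}A^\sharp=\Sigma^\sharp$. For the same reason, for every Borel set $E\subset\R_+$,
\[
\|\one_{w\in E}\,\psi_{n+1}\|^2_{\tilde w}=\int|\psi_n|^2\,\Sigma\;\mm(\lambda>\Lambda,\;w'\in E)\;.
\]
Note that $\tilde w(\xi,0)\sim(s+c_\star|\zeta|^2)/T$ and $\Sigma\le\tilde w$. By Lemma~\ref{lem:replace} and induction on $n$, we obtain for fixed $n\ge0$ and $M\ge1$
\begin{equation}\label{e:psi}
\|\psi_n\|_{\tilde w}^2\le\tilde w(\xi,0)+o(\mu)\;,\qquad
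\|\one_{w\ge1/M}\psi_n\|_w^2+\|\one_{w\le M\mu}\psi_{n+1}\|_w^2=o(\mu)\;.
\end{equation}
For the last term we used that $w'\le M\mu$ implies $\lambda\le Mw$. In particular, $\|\psi_n\|\to0$ for $n\ge1$.

By Theorem~\ref{theo:res}, $\|u_n\|_w\lesssim r^n\sqrt\mu$ for $n\ge1$. This also holds for $n=0$, since $w(\xi,0)\asymp\mu$. Together with \eqref{e:psi} and \eqref{e:Abasic}, it gives
\[
\scal{\psi_n,(\Sigma^\sharp-\Sigma)u_n}=o(\mu)\;,\qquad\scal{A^\flat\psi_n,u_{n+1}}=o(\mu)\;.
\]

We claim that also $\scal{\psi_n,A^\flat u_{n-1}}=o(\mu)$. By \eqref{e:psi}, it suffices to show that the norm of $\one_{w\le\delta}A^\flat\colon L^2(w)\to L^2(1/w)$ on a fixed chaos tends to $0$ with $\delta$, uniformly in $T$. By \eqref{e:Abasic}, we need to compare $w$ with
\[
\int\one\{\lambda\le\Lambda,\;w'\le\delta\}\,\frac{|v(p)\cdot K|^2}{w'}\,dp\;.
\]
This integral is $O(\Sigma^\flat)$, which is $o(w)$ for small $w$. It is also $O(\delta^{1-\beta})$, since on its domain $\lambda\le\delta$ and $|v\cdot K|^2\le|v|^2|K+k|^2\le|v|^2w'/\bar D(\delta)$. These two bounds prove the claim.

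Now pair the $n$th equation of \eqref{e:hier} with $\psi_n$. Write $y_n=\scal{\psi_n,\tilde wu_n}$ and $z_n=\scal{\psi_n,\Sigma u_n}$, with $z_{-1}=0$. The definition of $\psi_n$ gives
\[
\scal{\psi_n,A^\sharp u_{n-1}}=-\scal{\psi_{n-1},\Sigma^\sharp u_{n-1}}\;,\qquad\scal{A^\sharp\psi_n,u_{n+1}}=-y_{n+1}\;,
\]
so that
\[
y_n-z_n+z_{n-1}-y_{n+1}=\mu f_0\one_{n=0}+o(\mu)\;.
\]
Summing over $n\le m$ yields $\tilde w(\xi,0)u_0=\mu f_0+y_{m+1}+z_m+o(\mu)$. By \eqref{e:psi}, the upper limit of $(|y_{m+1}|+|z_m|)/\mu$ as $T\to\infty$ is $O(r^m)$, with a constant independent of $m$. All these bounds are uniform in $F$, so \eqref{e:goal} follows by letting $m\to\infty$.

\subsection{The self-similar case}

Consider \eqref{e:power} with $\alpha<2\beta$. The process $T^{-\nu}X_{Tt}$ solves \eqref{e:main} for the field $T^{-\nu}W(Tt,T^\nu x)$. Since $2H=\nu(2+\alpha)$, this field has spectral measure
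\[
\rho_T=g_T\,\rho_\infty\;,\qquad g_T(k)=g(T^{-\nu}|k|)\;,\qquad\rho_\infty(dk)=|k|^{\alpha-d}\,dk\;.
\]
We use the subscript $T$ for the objects associated to $\rho_T$. Theorem~\ref{theo:res} applies to them with constants independent of $T$.

Although $\rho_\infty$ has infinite mass, the integral in \eqref{e:gamma} is finite and $D_\infty(\kappa)=c\,\kappa^{(\alpha-2\beta)/(2H)}$. The proofs of Lemmas~\ref{lem:gamma} and~\ref{lem:upper} use no other integrability of $\rho$, so \eqref{e:interp} and \eqref{e:skew} also hold for $T=\infty$. By dominated convergence, $D_T\to D_\infty$ pointwise, and $D_T\lesssim D_\infty$. In particular, $\ell(T)/T^\nu$ has a positive finite limit.

Multiplying kernels by $\prod_l\sqrt{g_T(k_l)}$ embeds the chaos spaces of $\rho_T$ isometrically into those of $\rho_\infty$. Under this embedding, $A_T$ is given by \eqref{e:A} with $v$ replaced by $\sqrt{g_T}\,v$.

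\begin{lemma}\label{lem:stable}
Fix $\mu$ and $\xi$. Let $F^T$ be admissible for $\rho_T$, and suppose that the corresponding $f^T$ converge weakly in $L^2$ to some $f$. Then $u^T$ converges weakly in $L^2$. Its limit is the unique solution to \eqref{e:hier} for $\rho_\infty$ such that $\|u_n\|_{w_\infty}$ decays exponentially.
\end{lemma}

\begin{proof}
By \eqref{e:skew}, the difference $h$ of two such solutions satisfies $\|h\|_{\mu+\Lambda}=0$, which proves uniqueness. Since $\|u^T\|\le1$, it remains to show that every weak limit point $u$ is such a solution.

The weights $w_T$ converge to $w_\infty$ pointwise and locally boundedly. By \eqref{e:res} and weak lower semicontinuity, $\|u_n\|_{w_\infty}\lesssim r^n\sqrt\mu$ for $n\ge1$. For $\psi\in\CT$ and large $T$, we have
\begin{equation}\label{e:weakT}
\scal{(\mu+\Lambda+A_T-A_T^*)\psi,u^T}=\mu\scal{\psi,f^T}\;.
\end{equation}
By dominated convergence, $A_T^*\psi\to A_\infty^*\psi$ in $L^2$. The same is true for the part of $A_T\psi$ in which the new mode satisfies $|k|\le L$ and $\lambda\le L^2$. By \eqref{e:Abasic} and Lemma~\ref{lem:gamma}, the squared norm of the remaining part in $L^2(1/w_T)$ is at most a constant depending on $\psi$ times
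\[
\int_{|k|>L}\gamma_T(k)^{-\beta}\rho_T(dk)+L^{-2\beta}\rho_T(\{|k|\le L\})\lesssim D_\infty(L)+L^{\alpha-2\beta}\;.
\]
This tends to $0$ as $L\to\infty$, uniformly in $T\le\infty$. We can therefore pass to the limit in \eqref{e:weakT}, and conclude by \eqref{e:interp} and the density of $\CT$.
\end{proof}

Starting from $F^T=1$ and applying Lemma~\ref{lem:stable} $m$ times, we see that the numbers \eqref{e:fdd} for the spectrum $\rho_T$ converge, and that their limits do not depend on $g$. By tightness, $T^{-\nu}X_{T\cdot}$ converges to a process $Z$ whose law depends only on $d$, $H$ and $\alpha$. It is $\nu$-self-similar because the limit exists along all $T\to\infty$, and it inherits stationary increments from $X$. By Theorem~\ref{theo:size}, it is non-zero and has moments of all orders. This completes the proof of Theorem~\ref{theo:limit}.

\appendix
\section{Construction of the flow}\label{app}

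We collect here the standard facts on \eqref{e:main} used above. Let $\omega$ be a random element whose law is invariant under space and time translations. Let $\tilde W$ be a centred Gaussian divergence-free field, given by a function of $\omega$ that commutes with spatial translations. Assume that, on bounded time intervals, the increments of $\tilde W$ and of each of its spatial derivatives have variance $O(|t-s|^{2H})$. All the fields used in this article are of this type. We write $\tilde X$ for the trajectory from the origin and $\tilde\Theta_t$ for the associated shift.

\begin{lemma}\label{lem:flow}
Let $H'\in(\frac12,H)$.
\begin{enumerate}
\item Almost surely, $\tilde W$ generates a global flow $\Phi_t$ of volume-preserving homeomorphisms. The $H'$-H\"older norm of $\tilde X$ on a bounded interval has moments of all orders.
\item The map $\omega\mapsto\tau_{\tilde X_t}\omega$ preserves the law of $\omega$.
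\item Let $W^j$ be fields of this type converging to $\tilde W$ in probability in $\mathcal C^{H'}_{\rm loc}(\R_+,\mathcal C^3_{\rm loc})$, and let $t_j\to t$. Then $e^{i\xi\cdot X^j_{t_j}}\,G\circ\Theta^j_{t_j}\to e^{i\xi\cdot\tilde X_t}\,G\circ\tilde\Theta_t$ in $L^2$ for every $G\in L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following facts on nonlinear Young equations \cite{Gal}. A field of norm $N$ in $\mathcal C^{H'}([0,T],\mathcal C_b^3)$ generates a unique flow, which depends continuously on the field. Its trajectories have $H'$-H\"older seminorm $O(N)$ on intervals of length $c(1+N)^{-1/H'}$.

For $z\in\mathbf Z^d$, let $N_z$ be the corresponding norm of $\tilde W$ on the ball of radius $3\sqrt d$ around $z$. By Sobolev embedding and Kolmogorov's criterion, the $N_z$ have moments of all orders, and they are identically distributed. A trajectory within distance $\sqrt d$ of $z$ needs a time at least $c(1+N_z)^{-1/H'}$ to move by a unit distance. For large $L$, the existence of a trajectory crossing the shell $\{L\le|x|\le2L\}$ during $[0,T]$ therefore forces $\max_{|z|\le3L}N_z\ge c_TL^{H'}$. The probability of this event decays faster than any power of $L$. This excludes explosion in both time directions and gives the moment bounds. Preservation of volume follows by mollifying $\tilde W$ in time.

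The second claim is the classical argument of \cite{PS}. Let $\varphi$ be a probability density on $\R^d$ and let $G\ge0$. Using translation invariance, preservation of volume, and translation invariance again,
\begin{align*}
\E\,G(\tau_{\tilde X_t}\omega)&=\E\int\varphi(x)\,G(\tau_{\Phi_t(x)}\omega)\,dx=\E\int\varphi(\Phi_t^{-1}(y))\,G(\tau_y\omega)\,dy\\
&=\E\,G(\omega)\int\varphi\big(y+\Phi_t^{-1}(0)\big)\,dy=\E\,G\;.
\end{align*}

For the last claim, continuity of the solution map and non-explosion give $X^j_{t_j}\to\tilde X_t$ in probability. This proves the claim for bounded $G$ that are continuous along the orbits of the space-time translations. Such $G$ are dense in $L^2$ by mollification, and composition with $\Theta^j_{t_j}$ is an isometry by the second claim.
\end{proof}

\end{document}
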